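\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}

\begin{document}

\title[Negative Ehrhart coefficients of Tesler polytopes]{Negative Ehrhart coefficients of Tesler polytopes via period relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tesler polytope $\F_{K_{n+1}}(\va)$ consists of the nonnegative flows on the complete graph with netflow $\va\in\Z_{\ge0}^n$. Its lattice points are counted by the Kostant partition function of type $A_n$. We prove that Tesler polytopes are not always Ehrhart positive. There is a constant $c>0$ such that, for every large $n$, some netflow with sum $O(n^2/\log n)$ gives an Ehrhart coefficient smaller than $-e^{cn^2}$. Counterexamples occur close to every direction of the netflow. We deduce that every local formula for counting lattice points, including that of Berline and Vergne, gives negative weight to some face of $\F_{K_{n+1}}(1,\ldots,1)$ for large $n$. We also prove that the Chan--Robbins--Yuen polytope, whose dimension is $\binom n2$, has faces of codimension $O(n^{4/3})$ that are not Ehrhart positive.
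\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

When the coefficients of a counting polynomial are positive in every example that has been computed, one hopes to find objects which they enumerate. Sometimes there are no such objects, because the positivity does not last. We show that this happens for the Kostant partition function of type $A$, that is, for the Ehrhart polynomials of flow polytopes of complete graphs.

M\'esz\'aros \cite{Mes} identified reduced forms in the subdivision algebra with shifted numerators of Ehrhart series of flow polytopes, and explained the nonnegativity of their coefficients by shellings. A central example is the Chan--Robbins--Yuen polytope $\F_{K_{n+1}}(1,0,\ldots,0)$ of \cite{CRY}, which belongs to the family of Tesler polytopes $\F_{K_{n+1}}(\va)$, $\va\in\Z^n_{\ge0}$, of \cite{MMR}. The Ehrhart polynomial carries the same information as the Ehrhart series, but the signs of its coefficients are much less well understood. Morales conjectured that they are positive for $\va=(1,0,\ldots,0)$ and for $\va=(1,\ldots,1)$; see \cite{Mor,Liu}. Lee and Liu \cite{LL} took up the problem for all Tesler polytopes at once. They showed that the Berline--Vergne weights of the faces of codimension $2$ and $3$ are positive, and concluded that the third and fourth highest Ehrhart coefficients are positive throughout the family.

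We prove that Ehrhart positivity fails for Tesler polytopes for every large $n$, and that it fails by a margin of $e^{cn^2}$, see Theorem \ref{main}. Every direction in the space of netflows lies within $O(1/\log n)$ of the direction of a counterexample, see Corollary \ref{dense}. It follows that no choice of local weights is nonnegative on all faces of $\F_{K_{n+1}}(1,\ldots,1)$, so the approach of \cite{LL} cannot be completed, see Corollary \ref{local}. For unit flows we find counterexamples on both sides of the Chan--Robbins--Yuen polytope. It suffices to double at most $n$ edges of $K_{n+1}$, see Corollary \ref{double}, or to delete $O(n^{4/3})$ of them, see Theorem \ref{face}. These are existence results, and the thresholds for $n$ given by the proofs are enormous. They do not decide the two particular netflows in the conjecture of Morales.

Negative coefficients were already known for some sparse graphs. Stanley's example of a pyramid over a cube \cite{LT} is the flow polytope of a doubled path with one extra edge, and its negative coefficients are read off from a formula in Bernoulli numbers. Ferroni's counterexamples for matroids \cite{Fer} also start from an explicit formula. On the positive side, order polytopes of skew shapes \cite{FMP} and polypositroids \cite{LS} have recently been shown to be Ehrhart positive.

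Our method needs no formula for the coefficients. We prove a bilinear identity which pairs values of Ehrhart polynomials with integrals over an alcove, see Theorem \ref{pair}. For the complete graph these integrals oscillate and are exponentially small, so one of the Ehrhart polynomials must be exponentially large at $t=1/2$. It is much smaller at $t=1$, and this forces a negative coefficient. The identity is a twisted period relation in the sense of Cho and Matsumoto \cite{CM}, and its coefficients come from the contravariant form of Schechtman and Varchenko \cite{SV}. We prove it directly, since our exponents are integers and do not satisfy the usual genericity assumptions.

Section \ref{sec:def} contains the definitions, the residue formula for Kostant partition functions and some elementary bounds. In Section \ref{sec:pair} we prove the bilinear identity, and in Section \ref{sec:small} we apply it to complete multigraphs. In Section \ref{sec:sub} we subdivide the flow polytopes of these multigraphs into faces of the Chan--Robbins--Yuen polytope. In Section \ref{sec:tesler} we pass from these faces to Tesler polytopes and derive the corollaries.

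\section{Definitions and background}
\label{sec:def}

\subsection{Flow polytopes and their Ehrhart polynomials.}
Our graphs are loopless and may have multiple edges. Unless stated otherwise the vertex set is $[n+1]$, and an edge $(i,j)$, $i<j$, is directed from $i$ to $j$. We write $|\va|=\sum_j|a_j|$ and $\ii=\sqrt{-1}$. The standard basis of $\R^n$ is $\ve_1,\ldots,\ve_n$, and $\ve_{n+1}=0$. Throughout the paper
$$c=10^{-6}.$$

For $\va\in\Z^n_{\ge0}$, the \textbf{flow polytope} $\F_G(\va)$ is the set of functions $E(G)\to\R_{\ge0}$ for which outflow minus inflow equals $a_i$ at each vertex $i\le n$. The number of its integer points is the \textbf{Kostant partition function} $K_G(\va)$. We abbreviate $\F_G=\F_G(\ve_1)$.

\begin{definition}
A graph is \textbf{admissible} if every vertex other than $n+1$ has an outgoing edge and every vertex other than $1$ has an incoming edge.
\end{definition}

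If $G$ is admissible, then $\F_G(\va)$ is a nonempty lattice polytope. Its \textbf{Ehrhart polynomial} is the polynomial that takes the value $K_G(t\va)$ at each positive integer $t$. A lattice polytope is \textbf{Ehrhart positive} if all coefficients of its Ehrhart polynomial are positive. We denote the Ehrhart polynomial of $\F_G$ by $L_G(t)$. Every edge of an admissible graph lies on a directed path from $1$ to $n+1$, so $\dim\F_G=\#E(G)-n$.

The polytopes $\F_{K_{n+1}}(\va)$ are the \textbf{Tesler polytopes}, and $\F_{K_{n+1}}$ is the \textbf{Chan--Robbins--Yuen polytope}. The normalized volume of the latter is a product of Catalan numbers, as Zeilberger \cite{Z} proved analytically and Shyntas \cite{Shy} recently proved combinatorially. If an admissible graph $G$ is obtained by deleting $k$ edges of $K_{n+1}$, then $\F_G$ is a face of $\F_{K_{n+1}}$ of codimension $k$.

\begin{definition}
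A \textbf{forest in} $G$ is a possibly empty set $F$ of edges of the underlying simple graph of $G$ which contains no undirected cycle. In particular $\#F\le n$. The graphs $G+F$ and $G-F$ are obtained by raising, respectively lowering, the multiplicity of each edge of $F$ by one. The graph $mK_{n+1}$ has $m$ copies of every edge of $K_{n+1}$.
\end{definition}

\subsection{Kostant partition functions as residues.}
For $u\in\C^n$ set $u_{n+1}=0$, $du=du_1\wedge\cdots\wedge du_n$, and
$$f_{ij}(u)=1-e^{u_j-u_i},\qquad D_G(u)=\prod_{(i,j)\in E(G)}f_{ij}(u),$$
where edges are taken with multiplicity. Let $\Gamma$ be the product of the positively oriented circles
$$|u_j|=r_j,\qquad r_j=\frac{n+1-j}{2n},\qquad j\in[n].$$
On $\Gamma$ we have $(j-i)/(2n)\le|u_i-u_j|\le1$ for $i<j$. Since $|1-e^w|\ge(3-e)|w|\ge|w|/4$ for $|w|\le1$, this gives
\begin{equation}\label{flower}
|f_{ij}(u)|\ge\frac{j-i}{8n}\qquad\text{for }u\in\Gamma.
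\end{equation}
The next lemma is a form of the residue formula of Baldoni and Vergne \cite{BV}. We recall the short argument.

\begin{lemma}\cite{BV}\label{res}
Let $G$ be admissible. The function
\begin{equation}\label{PG}
P_G(\va)=\frac1{(2\pi\ii)^n}\int_\Gamma\frac{e^{a_1u_1+\cdots+a_nu_n}}{D_G(u)}\,du
\end{equation}
is a polynomial in $\va\in\C^n$, and it agrees with $K_G$ on $\Z^n_{\ge0}$. Hence the Ehrhart polynomial of $\F_G(\va)$ is $P_G(t\va)$.
\end{lemma}

\begin{proof}
Multiply the integrand by $\prod_{(i,j)\in E(G)}(u_i-u_j)$. The result is a power series in $u$ which converges uniformly on $\Gamma$ and whose coefficients are polynomials in $\va$. As $\Gamma$ is invariant under $u\mapsto e^{\ii\varphi}u$, only the terms of degree $\#E(G)-n$ contribute to \eqref{PG}. Thus $P_G$ is a polynomial.

Let $\va\in\Z^n_{\ge0}$ and $x_{n+1}=1$. Expanding geometric series shows that
$$K_G(\va)=\frac1{(2\pi\ii)^n}\int\prod_{i=1}^nx_i^{a_i-1}\prod_{(i,j)\in E(G)}\frac{x_i}{x_i-x_j}\,dx,$$
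where we integrate over circles with $|x_1|>\cdots>|x_n|>1$. Each $i\le n$ has an outgoing edge, so there is no pole along $x_i=0$. We may therefore deform the circles, keeping them nested in the same order around the point $1$, into the curves $x_j=e^{u_j}$, $|u_j|=r_j$. This gives \eqref{PG}.
\end{proof}

\subsection{Elementary bounds.}
From now on $P=P_{K_{n+1}}$. Part (a) of the next lemma is the standard generating function bound; see \cite{LM} for a study of such estimates.

\begin{lemma}\label{bounds}
For all $\va,\nu\in\Z^n_{\ge0}$ we have
$$\textup{(a)}\ \ P(\va)\le e^{3n\sqrt{|\va|}},\qquad\qquad\textup{(b)}\ \ |\partial^\nu P(0)|\le e^{4n^2}.$$
\end{lemma}

\begin{proof}
(a) We may assume $\va\ne0$. A flow $g$ with netflow $\va$ satisfies
$$\sum_{i<j}(j-i)\,g(i,j)=\sum_i(n+1-i)a_i\le n|\va|.$$
There are at most $n$ edges of each length $j-i$. So for every $\lambda>0$,
$$P(\va)\le e^{\lambda n|\va|}\prod_{d\ge1}(1-e^{-\lambda d})^{-n}\le\exp\Big(\lambda n|\va|+\frac{n\pi^2}{6\lambda}\Big),$$
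where the last step compares a sum with $\int_0^\infty-\log(1-e^{-\lambda x})\,dx$. Take $\lambda=|\va|^{-1/2}$.

(b) Differentiate \eqref{PG} under the integral sign. By \eqref{flower} and $r_j\le1$,
$$|\partial^\nu P(0)|\le\prod_{d=1}^n\Big(\frac{8n}d\Big)^n\le(8e)^{n^2}\le e^{4n^2}.\qedhere$$
\end{proof}

All of our negative coefficients are detected by the following observation.

\begin{lemma}\label{sign}
Let $n$ be sufficiently large, and let $p(t)=\sum_jp_jt^j$ be a real polynomial of degree at most $n^2$. If $p(1)\le e^{cn^2}$ and $\sum_j|p_j|\ge e^{3cn^2}$, then $p_j<-e^{cn^2}$ for some $j$.
\end{lemma}

\begin{proof}
Otherwise $\sum_j|p_j|=p(1)+2\sum_{p_j<0}|p_j|\le(2n^2+3)e^{cn^2}<e^{3cn^2}$.
\end{proof}

\section{Pairing Ehrhart polynomials with alcove integrals}
\label{sec:pair}

By Lemma \ref{res}, $(2\pi\ii)^nL_G(t)$ is the integral of $e^{tu_1}/D_G$ over $\Gamma$. In this section we pair integrals of this kind with integrals of the reciprocal function over a simplex.

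\begin{definition}
The \textbf{alcove} is the simplex
$$A=\{v=\ii\theta \mid \theta\in\R^n,\ 2\pi\ge\theta_1\ge\cdots\ge\theta_n\ge0\}\subset\C^n,$$
oriented by the coordinates $\theta_1,\ldots,\theta_n$. The \textbf{alcove integral} of a graph $H$ on $[n+1]$ is
$$J_H(t)=\int_Ae^{-tv_1}D_H(v)\,dv.$$
\end{definition}

Our goal is the following identity.

\begin{theorem}\label{pair}
Let $G$ contain the edges $(1,2),(2,3),\ldots,(n,n+1)$ and $(1,n+1)$, and let $t\in\R$. There are real numbers $\gamma_{F,F'}$, indexed by pairs of forests in $G$, such that
$$\sum_{F,F'}\gamma_{F,F'}\,L_{G+F}(t)\,J_{G-F'}(t)=1-e^{-2\pi\ii t}
\qquad\text{and}\qquad
\sum_{F,F'}|\gamma_{F,F'}|\le\big(8\,\#E(G)+4|t|\big)^n.$$
\end{theorem}

To prove it we construct a closed form on $\Gamma\times A\times[0,\infty)$ and compute its integral at both ends. The form is modeled on the weighted kernels of Berndtsson and Andersson \cite{BA} and on the Gaussian Thom form of Mathai and Quillen \cite{MQ}.

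Denote a point of $\Gamma\times A\times[0,\infty)$ by $(u,v,\sigma)$, and put
$$x_j=e^{u_j},\qquad y_j=e^{v_j},\qquad s_j=x_j-y_j,\qquad\|s\|^2=\sum_{j=1}^n|s_j|^2,$$
with $x_{n+1}=y_{n+1}=1$. Let $W(u)=e^{-tu_1}D_G(u)$. Let $\mathcal H$ be the following set of affine functions $h(x)$, each with a weight $\lambda_h$:
\begin{itemize}
\item $x_i-x_j$ for each edge $(i,j)$ of the underlying simple graph, with weight equal to the multiplicity of $(i,j)$ in $G$;
\item $x_i$ for each $i\in[n]$, with weight $-\mathrm{outdeg}(i)$ if $i>1$ and $-\mathrm{outdeg}(1)-t$ if $i=1$.
\end{itemize}
Since $f_{ij}=(x_i-x_j)/x_i$, we have
\begin{equation}\label{weights}
d\log W(u)=\sum_{h\in\mathcal H}\lambda_h\,d\log h(x),\qquad\sum_{h\in\mathcal H}|\lambda_h|\le2\,\#E(G)+|t|.
\end{equation}
For $v$ in the interior of $A$ define
$$Z=\frac{W(v)}{W(u)}e^{-\sigma\|s\|^2},\qquad
\kappa=\sum_{j=1}^nd(\sigma\bar s_j)\wedge ds_j+\sum_{h\in\mathcal H}\lambda_h\frac{dh(x)}{h(x)}\wedge\frac{dh(y)}{h(y)},\qquad
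\Omega=Z\,\frac{\kappa^n}{n!}.$$

\begin{lemma}\label{closed}
The form $\Omega$ extends smoothly to $\Gamma\times A\times[0,\infty)$, and the integral
$$I=\int_{\Gamma\times A\times\{\sigma\}}\Omega$$
does not depend on $\sigma$.
\end{lemma}

\begin{proof}
The only denominators that can vanish are the $h(y)$ with $h=x_i-x_j$. Fix such an $h$. Then $\lambda_h$ is a positive integer, $W(v)$ contains the factor $h(y)^{\lambda_h}$, and each term of $\kappa^n$ contains $dh(y)/h(y)$ at most once. Hence $\Omega$ extends smoothly, and each of its terms contains a factor $h(y)$ or a factor $dh(y)$. By the hypothesis on $G$, on each facet of $A$ one such $h(y)$ vanishes identically. So $\Omega$ restricts to zero on $\Gamma\times\partial A\times[0,\infty)$. By Stokes' theorem it remains to show that $d\Omega=0$, and we may check this for $v$ in the interior of $A$.

Write $h_j$ for the constant $\partial h/\partial x_j$, so that $h(x)-h(y)=\sum_jh_js_j$. Define the one-forms
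$$\eta_j=d(\sigma\bar s_j)-\sum_{h\in\mathcal H}\lambda_hh_j\frac{dh(x)}{h(x)h(y)}.$$
Since $\sum_jh_j\,ds_j=dh(x)-dh(y)$, we have $\kappa=\sum_j\eta_j\wedge ds_j$. Therefore
$$\frac{\kappa^n}{n!}=\eta_1\wedge ds_1\wedge\cdots\wedge\eta_n\wedge ds_n.$$
Modulo $ds_1,\ldots,ds_n$ we have $dh(y)\equiv dh(x)$, and so by \eqref{weights}
$$d\log Z\equiv-\sum_js_j\,d(\sigma\bar s_j)+\sum_h\lambda_h\frac{h(x)-h(y)}{h(x)h(y)}\,dh(x)=-\sum_js_j\eta_j.$$
Thus $dZ\wedge\kappa^n=0$. As $\kappa$ is closed, $d\Omega=0$.
\end{proof}

\begin{lemma}\label{limit}
We have $I=\pm(2\pi\ii)^n(1-e^{-2\pi\ii t})$.
\end{lemma}

\begin{proof}
We first find the zeros of the map $s\colon\Gamma\times A\to\C^n$. Write $u_j=r_je^{\ii\varphi_j}$ and $v_j=\ii\theta_j$. The equation $s_j=0$ holds exactly when $(u_j,\theta_j)$ equals $(\ii r_j,r_j)$ or $(-\ii r_j,2\pi-r_j)$. At a zero of $s$ we thus have $\theta_1\le2\pi-r_1$. For $j\ge2$ this gives $\theta_j\le\theta_1<2\pi-r_j$, which excludes the second alternative. So $s$ has exactly two zeros. Both have $\theta_j=r_j$ for $j\ge2$, and they have $\theta_1=r_1$ and $\theta_1=2\p i-r_1$, respectively. Both lie in the interior of $\Gamma\times A$, and the values of $W(v)/W(u)$ there are $1$ and $e^{-2\pi\ii t}$.

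The coordinate $s_j$ depends only on $(\varphi_j,\theta_j)$. At a zero with $u_j=\pm\ii r_j$ its partial derivatives are $\mp r_jx_j$ and $-\ii x_j$, so its real Jacobian is $\pm r_j$. Hence the two zeros of $s$ are nondegenerate and have opposite signs.

The restriction of $\Omega$ to $\Gamma\times A\times\{\sigma\}$ equals $e^{-\sigma\|s\|^2}\sum_{k=0}^n\sigma^k\Omega_k$, where the $\Omega_k$ are smooth forms that do not depend on $\sigma$, and
$$\Omega_n=\frac{W(v)}{W(u)}\,d\bar s_1\wedge ds_1\wedge\cdots\wedge d\bar s_n\wedge ds_n.$$
Let $\sigma\to\infty$. The complement of small neighborhoods of the two zeros contributes an exponentially small amount, and inside these neighborhoods we use $s$ as a coordinate system. The terms with $k<n$ contribute $O(\sigma^{k-n})$. Since $\int_\C\sigma e^{-\sigma|z|^2}d\bar z\wedge dz=2\pi\ii$, the term with $k=n$ tends to the stated value.
\end{proof}

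\noindent\textit{Proof of Theorem \ref{pair}.}
For an $n$-element subset $B\subset\mathcal H$, listed in some fixed order, put $\lambda_B=\prod_{h\in B}\lambda_h$ and $\omega_B(x)=\bigwedge_{h\in B}dh(x)/h(x)$. Computing $I$ at $\sigma=0$ and using Lemmas \ref{closed} and \ref{limit}, we get
\begin{equation}\label{period}
\sum_B\lambda_B\left(\frac1{(2\pi\ii)^n}\int_\Gamma\frac{\omega_B(x)}{W(u)}\right)\left(\int_AW(v)\,\omega_B(y)\right)=\pm(1-e^{-2\pi\ii t}).
\end{equation}
Now
$$\frac{dx_i}{x_i}=du_i,\qquad\frac{d(x_i-x_j)}{x_i-x_j}=du_j+\frac{du_i-du_j}{f_{ij}(u)}.$$
Expanding the wedge product gives $\omega_B(x)=\sum_F\epsilon_{B,F}\,du/D_F(u)$, where $F$ ranges over the subsets of $\{(i,j)\mid x_i-x_j\in B\}$. There are at most $2^n$ such subsets. The number $\epsilon_{B,F}$ is the determinant of a matrix with rows of the form $\ve_j$ or $\ve_i-\ve_j$. It lies in $\{0,\pm1\}$ by total unimodularity, and it is zero if $F$ contains a cycle. The same expansion holds for $\omega_B(y)$.

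The graphs $G+F$ are admissible. By Lemma \ref{res}, the two bracketed factors in \eqref{period} are $\sum_F\epsilon_{B,F}L_{G+F}(t)$ and $\sum_{F'}\epsilon_{B,F'}J_{G-F'}(t)$. So the identity holds with $\gamma_{F,F'}=\pm\sum_B\lambda_B\epsilon_{B,F}\epsilon_{B,F'}$. Finally
$$\sum_{F,F'}|\gamma_{F,F'}|\le4^n\sum_B|\lambda_B|\le\Big(4\sum_h|\lambda_h|\Big)^n,$$
and \eqref{weights} gives the required bound.\qed

\section{Alcove integrals of complete graphs are small}
\label{sec:small}

In this section we bound the alcove integrals in Theorem \ref{pair} for complete multigraphs, and so obtain large values of Ehrhart polynomials. We write $N=n+1$ for the number of vertices.

\begin{theorem}\label{large}
There is a constant $N_0$ with the following property. For all $N\ge N_0$ and all $m\ge1$ there is a forest $F$ in $K_N$ such that
$$|L_{mK_N+F}(1/2)|\ge e^{5cmN^2}.$$
\end{theorem}

On $A$ the function $|D_{K_N}|$ is the product of the pairwise distances between $N$ points of the unit circle. Its maximum is only $N^{N/2}$, but the phase of $D_{K_N}$ is far from stationary at that maximum. Moving the alcove slightly off the imaginary axis therefore gains a factor that is exponential in $N^2$.

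\begin{lemma}\label{small}
For $N\ge50$, $m\ge1$ and every forest $F$ in $K_N$ we have
$$|J_{mK_N-F}(1/2)|\le2(8\pi N)^N\exp\big(m(N\log N-10cN^2)\big).$$
\end{lemma}

\begin{proof}
Let $\delta=1/4000$, $q=1-1/N$ and $\theta_N=0$. We replace $A$ by the chain
$$v_j=\ii\theta_j-\delta\sin\theta_j,\qquad2\pi\ge\theta_1\ge\cdots\ge\theta_n\ge0.$$
During the linear homotopy between the two chains, each facet stays inside one of the complex hyperplanes $v_j=v_{j+1}$, $v_n=0$ or $v_1=2\pi\ii$. A holomorphic $n$-form on $\C^n$ is closed and restricts to zero on these hyperplanes, so the integral is unchanged. In the estimates below we may assume $\theta_1<2\pi$.

For $i<j$ write $v_i-v_j=\alpha+\ii\beta$. Then $\beta=\theta_i-\theta_j$ and $|\alpha|\le2\delta|\sin(\beta/2)|$. By convexity of $\sinh$ on $[0,\infty)$,
$$|f_{ij}(v)|^2=4e^{-\alpha}\big(\sinh^2(\alpha/2)+\sin^2(\beta/2)\big)\le4e^{-\alpha}\cosh^2\delta\,\sin^2(\beta/2).$$
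Also $|1-qe^{\ii\beta}|^2=(1-q)^2+4q\sin^2(\beta/2)$. Therefore the number
$$g_{ij}=e^{-\alpha/2}\,q^{-1/2}\,|1-qe^{\ii\beta}|\cosh\delta$$
satisfies both $g_{ij}\ge|f_{ij}(v)|$ and $g_{ij}\ge1/(2N)$. It follows that
\begin{equation}\label{Dg}
|D_{mK_N-F}(v)|\le(2N)^N\Big(\prod_{i<j}g_{ij}\Big)^m.
\end{equation}

Put $\rho_k=\big|\frac1N\sum_{j=1}^Ne^{\ii k\theta_j}\big|$ and $T=\sum_{i<j}(\sin\theta_i-\sin\theta_j)$. Expanding the logarithm as a power series and subtracting the diagonal terms, we find
$$\sum_{i<j}\log\big|1-qe^{\ii(\theta_i-\theta_j)}\big|=\frac N2\log N-\frac{N^2}2\sum_{k\ge1}\frac{q^k\rho_k^2}k.$$
We have $\log\cosh\delta\le\delta^2/2$ and $-\log q\le1/(N-1)$, and $q^k\ge1/2$ for $k\le25$. Thus
\begin{equation}\label{energy}
\sum_{i<j}\log g_{ij}\le\frac\delta2\,T+\frac{\delta^2N^2}4-\frac{N^2}4\sum_{k=1}^{25}\frac{\rho_k^2}k+N\log N.
\end{equation}

To estimate $T$, let $\Phi(\xi)=\#\{j\in[N]\mid\theta_j\le\xi\}/N$ and $\Phi_0(\xi)=\xi/(2\pi)$. The number of pairs $i<j$ with $\theta_j\le\xi<\theta_i$ is $N^2\Phi(\xi)(1-\Phi(\xi))$. Hence
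$$\frac T{N^2}=\int_0^{2\pi}\Phi(1-\Phi)\cos\xi\,d\xi,\qquad\text{whereas}\qquad\int_0^{2\pi}\Phi_0(1-\Phi_0)\cos\xi\,d\xi=-\frac1\pi.$$
These two integrals differ by at most $4\sup|\Phi-\Phi_0|$. The Erd\H os--Tur\'an inequality \cite[Chapter 1]{Mon} states that for every positive integer $H$,
$$\sup|\Phi-\Phi_0|\le\frac1{H+1}+3\sum_{k=1}^H\frac{\rho_k}k.$$
Taking $H=25$ and using $\frac4{26}-\frac1\pi<-0.16$, we obtain
$$\frac T{N^2}\le-0.16+12\sum_{k=1}^{25}\frac{\rho_k}k.$$
We substitute this into \eqref{energy}. Since $6\delta\rho-\rho^2/4\le36\delta^2$ for all real $\rho$, and $\sum_{k\le25}1/k<4$, we get
$$\sum_{i<j}\log g_{ij}\le(145\delta^2-0.08\delta)N^2+N\log N\le-10cN^2+N\log N.$$
Finally, $|e^{-v_1/2}|\le2$ and $|dv_j/d\theta_j|\le2$, and the domain of $\theta$ has volume at most $(2\pi)^n$. Together with \eqref{Dg} this proves the lemma.
\end{proof}

\noindent\textit{Proof of Theorem \ref{large}.}
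Apply Theorem \ref{pair} with $G=mK_N$ and $t=1/2$. Here $1-e^{-2\pi\ii t}=2$ and $8\,\#E(G)+4|t|\le4mN^2$. By Lemma \ref{small},
$$1\le(32\pi mN^3)^N\exp\big(m(N\log N-10cN^2)\big)\max_F|L_{mK_N+F}(1/2)|.$$
As $\log m\le m$, the logarithm of the maximum is at least $m\big(10cN^2-O(N\log N)\big)$, with an absolute implied constant.\qed

\medskip

The case $m=1$ already gives a counterexample which has the Chan--Robbins--Yuen polytope as a face of codimension at most $n$.

\begin{corollary}\label{double}
For every sufficiently large $n$ there is a forest $F$ in $K_{n+1}$ such that the Ehrhart polynomial of $\F_{K_{n+1}+F}$ has a coefficient smaller than $-e^{cn^2}$.
\end{corollary}

\begin{proof}
Take $F$ from Theorem \ref{large} with $m=1$, and let $p=L_{K_{n+1}+F}$. The absolute values of the coefficients of $p$ sum to at least $|p(1/2)|\ge e^{5cn^2}$. The number $p(1)$ counts directed paths from $1$ to $n+1$, so $p(1)\le4^n$. Now apply Lemma \ref{sign}.
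\end{proof}

\section{Subdividing into faces of the Chan--Robbins--Yuen polytope}
\label{sec:sub}

In this section we remove the multiple edges from Theorem \ref{large}. We replace each vertex of the multigraph by a block of vertices, and subdivide its flow polytope according to the direction of the flow inside the blocks. The simple graphs that arise are nearly complete, which is what we need in Section \ref{sec:tesler}.

\begin{theorem}\label{face}
For every sufficiently large $n$ there is an admissible graph $G$, obtained by deleting $O(n^{4/3})$ edges of $K_{n+1}$, such that
$$|L_G(1/2)|\ge e^{4cn^2}.$$
In particular, $\F_{K_{n+1}}$ has a face of codimension $O(n^{4/3})$ with an Ehrhart coefficient smaller than $-e^{cn^2}$.
\end{theorem}

\begin{proof}
Let $N=n+1$, $\ell=\lceil N^{1/3}\rceil$, $k=\lfloor N/\ell\rfloor$ and $m=\ell^2-1$. Then $k\to\infty$ and $mk^2=(1+o(1))n^2$. By Theorem \ref{large} there is a graph $H=mK_k+F$ on $[k]$ with
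\begin{equation}\label{Hlarge}
|L_H(1/2)|\ge e^{(5c-o(1))n^2}.
\end{equation}

In a set of $N$ vertices choose disjoint blocks $B_1,\ldots,B_k$ of size $\ell$, and choose a hub $p_i$ in each block $B_i$. For $i<j$ the edge $(i,j)$ has multiplicity $\ell^2$ or $\ell^2-1$ in $H$. We may therefore identify its copies with distinct edges directed from $B_i$ to $B_j$. Let $E$ be the set of all edges so obtained. A flow $g$ on $H$ is now a function on $E$. For a vertex $w$ of a block, other than its hub, let $\varepsilon_w(g)$ be the inflow minus the outflow of $g$ at $w$. Note that $\varepsilon_w(g)\le0$ if $w\in B_1$ and $\varepsilon_w(g)\ge0$ if $w\in B_k$.

Let $\tau$ assign a symbol $\tau_w\in\{+,-,0\}$ to each such vertex $w$, subject to $\tau_w=-$ on $B_1$ and $\tau_w=+$ on $B_k$. Define $G_\tau$ to be the directed graph consisting of
\begin{itemize}
\item the edges in $E$;
\item for each $w\in B_i\setminus\{p_i\}$, the edge $w\to p_i$ if $\tau_w=+$, the edge $p_i\to w$ if $\tau_w=-$, and neither if $\tau_w=0$;
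\item a directed path which starts at $p_k$ and runs through the $N-k\ell<\ell$ vertices outside the blocks.
\end{itemize}
This graph is simple and acyclic. Since $\ell\ge2$, each vertex of $B_i$ has an outgoing edge in $E$ if $i<k$, and an incoming edge in $E$ if $i>1$. So the only source is $p_1$, and the only sink is the end of the path. After numbering the vertices compatibly with the edge directions, $G_\tau$ becomes an admissible subgraph of $K_N$. It misses at most
$$k\binom\ell2+\binom k2+\ell N=O(n^{4/3})$$
edges.

Let $t$ be a positive integer. Restriction to $E$ is a bijection from the integer flows on $G_\tau$ with netflow $t\ve_1$ to those integer flows $g$ on $H$ with netflow $t\ve_1$ which satisfy
$$\varepsilon_w(g)\ge0\ \text{ if }\tau_w=+,\qquad\varepsilon_w(g)\le0\ \text{ if }\tau_w=-,\qquad\varepsilon_w(g)=0\ \text{ if }\tau_w=0.$$
Indeed, conservation at $w$ forces these conditions and determines the flow between $w$ and its hub. The path carries the flow $t$, and conservation at $p_i$ is then equivalent to conservation at the vertex $i$ of $H$.

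For each non-hub vertex $w$ of $B_2,\ldots,B_{k-1}$ we use the identity of indicator functions
$$1=[\varepsilon_w\ge0]+[\varepsilon_w\le0]-[\varepsilon_w=0].$$
Multiplying these identities and summing over $g$ gives
$$L_H(t)=\sum_\tau(-1)^{\#\{w\,\mid\,\tau_w=0\}}L_{G_\tau}(t).$$
Both sides are polynomials, so the equality also holds at $t=1/2$. The sum has at most $3^N$ terms. By \eqref{Hlarge}, one of the graphs $G=G_\tau$ satisfies $|L_G(1/2)|\ge e^{4cn^2}$. The last assertion follows from Lemma \ref{sign}, because $L_G(1)\le2^n$.
\end{proof}

\section{Tesler polytopes are not Ehrhart positive}
\label{sec:tesler}

In this section we return to the complete graph. Deleting an edge acts on the Kostant partition function as a finite difference, so Theorem \ref{face} gives information about the polynomial $P=P_{K_{n+1}}$. This leads to our main theorem.

\begin{theorem}\label{main}
Let $n$ be sufficiently large, and let $\va^0\in\Z^n_{\ge0}$ be any vector with $|\va^0|\le c^2n^2/10$. Then there is a vector $\vb\in\Z^n_{\ge0}$ with $|\vb|\le8n^2/\log n$ such that the Ehrhart polynomial of the Tesler polytope $\F_{K_{n+1}}(\va^0+\vb)$ has a coefficient smaller than $-e^{cn^2}$.
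\end{theorem}

We first locate a large Taylor coefficient of $P$ whose degree is small compared to $n^2$.

\begin{lemma}\label{taylor}
For every sufficiently large $n$ there is a vector $\nu\in\Z^n_{\ge0}$ such that
$$|\partial^\nu P(0)|\ge n^{|\nu|/2}e^{3cn^2}\qquad\text{and}\qquad|\nu|\le\frac{8n^2}{\log n}.$$
\end{lemma}

\begin{proof}
Let $Q=\max_\nu n^{-|\nu|/2}|\partial^\nu P(0)|$. By Taylor's formula, for all $\mathbf z\in\R^n$,
\begin{equation}\label{growth}
|P(\mathbf z)|\le Q\sum_\nu\frac{n^{|\nu|/2}|\mathbf z^\nu|}{\nu!}=Q\,e^{\sqrt n\,|\mathbf z|}.
\end{equation}
Let $G$ be the graph of Theorem \ref{face}, and let $M$ be the set of deleted edges. Then
$$\frac1{D_G(u)}=\frac1{D_{K_{n+1}}(u)}\prod_{(i,j)\in M}(1-e^{u_j-u_i}).$$
Expanding this product in \eqref{PG} gives
$$L_G(1/2)=\sum_{S\subseteq M}(-1)^{\#S}\,P\Big(\tfrac12\ve_1+\sum_{(i,j)\in S}(\ve_j-\ve_i)\Big).$$
Since $\#M=O(n^{4/3})$, it follows from \eqref{growth} that
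$$e^{4cn^2}\le2^{\#M}\,Q\,e^{\sqrt n\,(2\#M+1)}=Q\,e^{O(n^{11/6})}.$$
So $Q\ge e^{3cn^2}$ for large $n$. Let $\nu$ attain the maximum defining $Q$. It satisfies the first inequality of the lemma. Lemma \ref{bounds}(b) then gives $n^{|\nu|/2}\le e^{4n^2}$, which is the second.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.}
Take $\nu$ from Lemma \ref{taylor}, let $r=|\nu|$, and let $P^{(r)}$ be the homogeneous component of $P$ of degree $r$. The forward difference operator of order $\nu$ sends the monomial $\va^\nu$ to $\nu!$ and annihilates all other monomials of degree $r$. Hence
$$\partial^\nu P(0)=\sum_{0\le\vb\le\nu}(-1)^{r-|\vb|}\binom{\nu_1}{b_1}\cdots\binom{\nu_n}{b_n}P^{(r)}(\va^0+\vb).$$
The products of binomial coefficients sum to $2^r$. So there is an integer vector $0\le\vb\le\nu$ such that $\va=\va^0+\vb$ satisfies
$$|P^{(r)}(\va)|\ge2^{-r}n^{r/2}e^{3cn^2}\ge e^{3cn^2}.$$
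By Lemma \ref{res}, the Ehrhart polynomial of $\F_{K_{n+1}}(\va)$ is $p(t)=P(t\va)$, and $P^{(r)}(\va)$ is its coefficient of $t^r$.

On the other hand $|\vb|\le8n^2/\log n$, so $|\va|\le c^2n^2/9$ for large $n$. Lemma \ref{bounds}(a) gives $p(1)\le e^{cn^2}$, and Lemma \ref{sign} completes the proof.\qed

\medskip

The freedom in the choice of $\va^0$ shows that counterexamples occur everywhere in the space of netflows.

\begin{corollary}\label{dense}
There is an absolute constant $C$ such that the following holds for all sufficiently large $n$. For every $\vd\in\R^n_{\ge0}$ with $|\vd|=1$ there is a vector $\va\in\Z^n_{>0}$ such that
$$\left|\frac{\va}{|\va|}-\vd\right|\le\frac C{\log n}$$
and $\F_{K_{n+1}}(\va)$ has a negative Ehrhart coefficient.
\end{corollary}

\begin{proof}
Let $R=c^2n^2/20$ and apply Theorem \ref{main} with $a^0_j=\lfloor Rd_j\rfloor+1$. The resulting vector $\va=\va^0+\vb$ has positive entries, and $|\va-R\vd|\le n+8n^2/\log n$. The distance from $\va/|\va|$ to $\vd$ is at most $2|\va-R\vd|/R$.
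\end{proof}

Our last corollary concerns the polytope $\F_{K_{n+1}}(1,\ldots,1)$ itself. A \textbf{local formula} is a real valued function $\alpha$ on rational cones such that every lattice polytope $\mathcal P\subset\R^d$ satisfies
\begin{equation}\label{mcmullen}
\#(\mathcal P\cap\Z^d)=\sum_{\mathcal Q}\alpha\big(\mathcal N(\mathcal Q,\mathcal P)\big)\,\mathrm{vol}(\mathcal Q).
\end{equation}
Here $\mathcal Q$ ranges over the nonempty faces of $\mathcal P$, the cone $\mathcal N(\mathcal Q,\mathcal P)$ is the normal cone at $\mathcal Q$, and $\mathrm{vol}$ is the volume relative to the lattice in the affine span of $\mathcal Q$. McMullen \cite{McM} proved that local formulas exist, and Berline and Vergne \cite{BerV} constructed an explicit one. Positivity of the weights implies Ehrhart positivity. This approach was developed by Castillo and Liu \cite{CL} and applied to Tesler polytopes in \cite{LL}.

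\begin{corollary}\label{local}
For all sufficiently large $n$, every local formula takes a negative value on the normal cone of some face of $\F_{K_{n+1}}(1,\ldots,1)$.
\end{corollary}

\begin{proof}
For $\va\in\Z^n_{>0}$, the vertices of $\F_{K_{n+1}}(\va)$ are the flows that use exactly one outgoing edge at each vertex $i\le n$, and every choice of such edges occurs \cite{MMR}. The inequalities that are tight at a vertex depend only on this choice and not on $\va$. So all these polytopes have the same normal fan. If $\alpha$ were nonnegative on its cones, then \eqref{mcmullen}, applied to dilates, would show that none of them has a negative Ehrhart coefficient. This contradicts Corollary \ref{dense}.
\end{proof}

Thus the two cases of the conjecture of Morales, if true, do not extend to any fixed neighborhood of their directions as $n$ grows, and the case $(1,\ldots,1)$ cannot be proved by positivity of a local formula. We do not know whether the forest in Theorem \ref{large} can be taken to be empty when $m=1$. If it can, then the Chan--Robbins--Yuen polytope itself is not Ehrhart positive for large $n$.

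\end{document}
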